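\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}

\title{A short proof of fast spanning tree embedding\\ in biased Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Hefetz and Krivelevich proved that Maker can build any prescribed spanning tree of $K_n$ in $n+o(n)$ moves, provided that Breaker's bias and the maximum degree of the tree are at most small powers of $n$. We give a short, self-contained proof of their theorem, with slightly better bounds. Maker follows one greedy strategy for all trees. When it is blocked near the end of the game, she makes room for one more vertex by rearranging seven short paths of the tree she has already built.
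\end{abstract}

\section{Introduction}
\label{sec::intro}

A $(1:b)$ Maker-Breaker game is specified by a finite \emph{board} and a family of its subsets, the \emph{winning sets}. The players alternately claim free elements of the board: one per turn for Maker, and $b$ per turn for Breaker. The positive integer $b$ is Breaker's \emph{bias}. Maker wins if she claims a whole winning set. For a tree $T$ on $n$ vertices, the \emph{tree embedding game} ${\mathcal T}_n$ has board $E(K_n)$, and its winning sets are the edge sets of the copies of $T$.

Maker needs at least $n-1$ moves to win this game. Ferber, Hefetz and Krivelevich~\cite{FHK} showed that $n+o(n)$ moves suffice if $\Delta(T)\le n^{\varepsilon}$ and $b\le n^{\alpha}$, for any fixed $0<\varepsilon<0.05$ and $0<\alpha<0.005$. Later work has improved some of these parameters at the cost of the others. For $b=1$ and trees of bounded degree, Clemens, Ferber, Glebov, Hefetz and Liebenau~\cite{CFGHL} reduced the number of moves to $n+1$. If the number of moves is not restricted, then Maker can handle much larger degrees, and can even build all the relevant trees at once; see Johannsen, Krivelevich and Samotij~\cite{JKS}, Han and Yang~\cite{HY}, and Adamski et al.~\cite{AABCHM}. These results do not imply the theorem of~\cite{FHK}, and we know of no proof of it other than the original one.

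That proof gives Maker two different strategies. For trees with many leaves, she finishes with a perfect matching game, which is analyzed using Beck's criterion and Hall's theorem. For the other trees, she partitions the board at random and plays many Hamilton path games in parallel. This requires a box game, a further embedding strategy, and a criterion for expanders to be Hamilton connected.

We replace all of these tools with one elementary game lemma, and prove the following statement, which contains the theorem of~\cite{FHK}.

\begin{theorem} \label{main}
Let $n$ be sufficiently large, let $T$ be a tree on $n$ vertices with $\Delta(T)\le n^{0.05}$, and let $b\le n^{0.01}$. Then, whichever player starts, Maker can win the $(1:b)$ game ${\mathcal T}_n$ within $n+O(n^{0.71})$ moves.
\end{theorem}

Our starting point is taken from~\cite{FHK}: Maker grows the tree greedily, gives priority to vertices of large degree in Breaker's graph, and can reach such a vertex by a path of length three. We continue this process until the tree is complete, using \emph{switching}: an unused vertex takes the place of a used one, which is then free to extend the tree. This idea is due to B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}, and was applied to trees in~\cite{BHKMPP,KM}. It does not transfer directly to games. To replace a vertex of degree two, Maker needs two particular edges, and Breaker can answer either of them with the other. The new ingredient is a switch involving seven short paths, arranged according to the Fano plane, which needs at most one edge between any two of the paths. Maker can obtain such edges in the same way that she builds a clique.

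Subsection~\ref{subsec::notation} fixes our terminology. Section~\ref{sec::tools} contains two auxiliary lemmas, Section~\ref{sec::proof} contains the proof of Theorem~\ref{main}, and Section~\ref{sec::remarks} closes with an open problem. No result from the literature is used in the proofs.

\subsection{Notation and terminology} \label{subsec::notation}

From now on $n$, $T$ and $b$ are as in Theorem~\ref{main}. All constants implied by the $O$-notation are absolute. We write $v(G)$, $e(G)$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of a graph $G$.

The current graphs of Maker and Breaker are $M$ and $B$. A \emph{move} consists of Maker's turn and Breaker's reply. If Maker is told to claim an edge she already owns, she takes any free edge instead; thus she may ``claim'' any edge outside $B$. A vertex $z$ of $K_n$ is \emph{heavy} if its degree in $B$ satisfies $d_B(z)\ge n^{0.6}$. Note that
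\begin{equation} \label{few}
\text{if $e(B)\le 2n^{1.01}$, then at most $4n^{0.41}$ vertices are heavy.}
\end{equation}

Let $f$ be an embedding of a subtree $S\subseteq T$ in $M$. As in~\cite{FHK}, a vertex of $K_n$ is \emph{taken} if it lies in the image of $f$, and \emph{available} otherwise. A taken vertex $z$ is \emph{open} if $f^{-1}(z)$ has a neighbor in $T$ outside $S$, and \emph{closed} otherwise. We call a vertex \emph{active} if it is available or open.

\section{Auxiliary results}
\label{sec::tools}

The first lemma is a simple form of Krivelevich's observation~\cite{Kri} that a tree with few leaves has many bare paths.

\begin{lemma} \label{leaves}
A tree on $s\ge 2$ vertices has at least $s/5$ leaves, or at least $s/5$ edges whose endpoints both have degree two.
\end{lemma}

\begin{proof}
Suppose that there are $\ell<s/5$ leaves. Since $\sum_z (d(z)-2)=-2$, the sum of $d(z)-2$ over the vertices of degree at least three is $\ell-2$. Each of these vertices satisfies $d(z)\le 3(d(z)-2)$. Hence at most $\ell+3(\ell-2)$ edges meet a vertex of degree other than two, and more than $s-4\ell>s/5$ edges do not.
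\end{proof}

\subsection{A pattern game}

Let $1\le k\le 4$. Consider a pair $P_0$ and $k$-tuples $P_1,\ldots,P_7$ of vertices of $K_n$. A \emph{pattern} is a list of instructions of the form ``join the $p$th entry of $P_i$ to the $p'$th entry of $P_j$'', where $i\ne j$, with \emph{at most one instruction for each pair $\{i,j\}$}. Maker \emph{realizes} the pattern on $P_0,\ldots,P_7$ if these tuples are pairwise disjoint and she owns all the edges described. The next lemma says that she can do so quickly if she is allowed to choose $P_1,\ldots,P_7$ during play. Its proof adapts the standard strategy of building a clique from nested stars (see, e.g.,~\cite{Geb}).

\begin{lemma} \label{pattern}
Suppose that it is Maker's turn and $e(B)\le 2n^{1.01}$. Let $P_0=(v,w)$ be a pair of distinct vertices with $d_B(v),d_B(w)\le 2n^{0.6}$. Let ${\mathcal P}$ be a family of at least $n^{0.8}/5$ $k$-tuples, such that no vertex lies in more than $2n^{0.05}$ of them. Then, given any pattern, Maker can realize it within $O(n^{0.11})$ moves on $P_0$ and some $P_1,\ldots,P_7\in{\mathcal P}$, none of whose vertices was heavy at the outset.
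\end{lemma}

\begin{proof}
Put $q=16b$. Before moving, Maker selects $7q^{12}=O(n^{0.12})$ tuples from ${\mathcal P}$, one at a time. Each must avoid the heavy vertices, the vertices of $P_0$ and of the tuples selected earlier, and the neighbors in $B$ of $P_0$ and of those tuples. By~\eqref{few}, this excludes $O(n^{0.41}+n^{0.12}n^{0.6})=O(n^{0.72})$ vertices, and hence only $O(n^{0.77})$ tuples, so the selection is possible.

She divides the selected tuples into classes ${\mathcal V}_1,\ldots,{\mathcal V}_7$ of size $q^{12}$, and sets ${\mathcal V}_0=\{P_0\}$. We may assume that the pattern has an instruction for every pair $\{i,j\}$. For $P\in{\mathcal V}_i$ and $Q\in{\mathcal V}_j$, this instruction describes an edge between $P$ and $Q$, which we call their \emph{link}. Different pairs of tuples have different links, and no link belongs to Breaker yet.

Maker now plays phases $i=0,1,\ldots,6$. In phase $i$ she chooses a tuple $P_i\in{\mathcal V}_i$ at which Breaker owns the fewest links. Then, for each $j>i$, she claims the links from $P_i$ to $q^{11-i}$ members of ${\mathcal V}_j$, and discards the other members of ${\mathcal V}_j$. At the end she chooses any remaining $P_7\in{\mathcal V}_7$. She then owns all the links among $P_0,\ldots,P_7$, having made at most
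$$
7(q^{11}+q^{10}+\cdots+q^5)\le 8q^{11}=O(n^{0.11})
$$
moves.

It remains to check that she can complete phase $i$, given that she has completed the earlier ones. When it begins, the classes ${\mathcal V}_j$ with $j\ge\max\{i,1\}$ have size $q^{12-i}$, and Breaker owns at most $8bq^{11}=q^{12}/2$ links. If $i=0$, he owns no link at $P_i$. If $1\le i\le 6$, then by averaging over ${\mathcal V}_i$ he owns at most $q^i/2\le q^{12-i}/2$ links at $P_i$. During the phase he claims at most $7bq^{11-i}$ further edges. So, for each $j>i$, at least
$$
q^{12-i}/2-7bq^{11-i}=bq^{11-i}\ge q^{11-i}
$$
links from $P_i$ to ${\mathcal V}_j$ stay outside $B$ throughout the phase, as required.
\end{proof}

\section{Embedding the tree}
\label{sec::proof}

We first state Maker's strategy for Theorem~\ref{main}. We then show that she can carry out each step as long as Breaker's degrees are under control, and finally that they remain under control.

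\medskip

\noindent\textbf{Maker's strategy:} Maker maintains a subtree $S\subseteq T$ and an embedding $f$ of $S$ in $M$. Initially $S$ is a single vertex, embedded anywhere. While $S\ne T$, both open and available vertices exist, and she plays a \emph{step}, as follows. If some active vertex is heavy, she selects such a vertex $u$, and the step is called \emph{urgent}. Otherwise she selects any open vertex $u$. There are three possibilities.

\begin{description}
\item[$(1)$] \emph{$u$ is open, and $uv\notin E(B)$ for some available $v$.} Maker claims $uv$, adds to $S$ a new neighbor of $f^{-1}(u)$, and maps it to $v$.

\item[$(2)$] \emph{$u$ is available and $v(S)<n^{0.8}$.} Maker extends $f$ along a path of length three from an open vertex to $u$.

\item[$(3)$] \emph{Neither $(1)$ nor $(2)$ applies.} Maker picks an available vertex $v$ and an open vertex $w$ with $u\in\{v,w\}$. She adds to $S$ a new neighbor of $f^{-1}(w)$, and modifies $f$ so that its new image is the old one together with $v$. Every taken vertex that was heavy at the start of the step keeps its preimage.
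\end{description}

Every step enlarges $S$, and taken vertices remain taken. Thus Maker wins after fewer than $n$ steps, provided that she can carry them out.

\subsection{Following Maker's strategy}

Call a position \emph{good} if $e(B)\le 2n^{1.01}$ and $d_B(z)\le 2n^{0.6}$ for every active vertex $z$.

\begin{lemma} \label{step}
From a good position, Maker can carry out a step within $O(n^{0.11})$ moves.
\end{lemma}

\begin{proof}
Part $(1)$ takes a single move.

\emph{Part $(2)$.} At most $n^{0.8}(1+n^{0.05}+n^{0.1})<n$ vertices of $T$ lie within distance two of $S$. So $T$ contains a path $t_0t_1t_2t_3$ which meets $S$ only in $t_0$. The vertex $w=f(t_0)$ is open. Apply Lemma~\ref{pattern} to $P_0=(u,w)$ and the family of available vertices, viewed as $1$-tuples. Writing $P_i=(x_i)$, use the pattern $wx_1,\ x_1x_2,\ x_2u$. Maker then maps $t_1,t_2,t_3$ to $x_1,x_2,u$.

\emph{Part $(3)$.} Here $v(S)\ge n^{0.8}$. Indeed, if $u$ is available, this holds because $(2)$ does not apply. If $u$ is open, then Breaker has joined it to every available vertex, so at most $2n^{0.6}$ vertices are available.

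Apply Lemma~\ref{leaves} to Maker's copy $f(S)$ of $S$. We obtain a family ${\mathcal P}$ of at least $n^{0.8}/5$ paths of $f(S)$, which are either
\begin{itemize}
\item all of the form $(a,x,y,c)$, where $x$ and $y$ have degree two in $f(S)$, with one path for each such edge $xy$; or
\item all of the form $(a,x)$, where $x$ is a leaf of $f(S)$.
\end{itemize}
In both cases a vertex lies in at most $\Delta(T)+2\le 2n^{0.05}$ of these paths. Hence Lemma~\ref{pattern} applies to $P_0=(v,w)$ and ${\mathcal P}$.

In the first case write $P_i=(a_i,x_i,y_i,c_i)$ for $1\le i\le 7$, and read these indices modulo $7$. Maker realizes the pattern
$$
a_ix_{i+1},\quad x_{i+1}y_{i+3},\quad y_{i+3}c_i\qquad(1\le i\le 7),
\qquad\qquad va_1,\quad wx_2,\quad vy_4 .
$$
This is a legitimate pattern. The first three types of edges join tuples whose indices differ by $\pm1$, $\pm2$ and $\pm3$, respectively, so they use each pair from $P_1,\ldots,P_7$ exactly once. (The triples $\{i,i+1,i+3\}$ are the lines of the Fano plane.) The last three edges join $P_0$ to three different tuples.

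Now, for all $i$ simultaneously, replace the path $a_i\,x_i\,y_i\,c_i$ of $f(S)$ by
$$
a_i\,x_{i+1}\,y_{i+3}\,c_i .
$$
This permutes the $x_i$ among themselves and the $y_i$ among themselves, and gives another embedding of $S$ in $M$ with the same image. In the new copy the only neighbors of $x_2$ are $a_1$ and $y_4$, so $v$ can take the place of $x_2$. This frees $x_2$, and since Maker owns $wx_2$, she can map a new neighbor of $f^{-1}(w)$ to it. Among the previously taken vertices, only the $x_i$ and $y_i$ have changed their preimages. None of them is $w$, and none was heavy at the start of the step.

In the second case Maker does the same, omitting all the $y_i$ and $c_i$ and the edges at them.
\end{proof}

\subsection{Breaker's degrees and the length of the game}

Theorem~\ref{main} follows from Lemma~\ref{step} and the next lemma.

\begin{lemma} \label{good}
Every step starts from a good position, and all the steps together last at most $n+O(n^{0.71})$ moves.
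\end{lemma}

\begin{proof}
The first step starts from a good position, since then $e(B)\le b$. Suppose that steps $1,\ldots,r$ started from good positions, so that Lemma~\ref{step} applies to each of them. We bound their total length, and show that the position after step $r$ is good. We use the following feature of the strategy:
\begin{quote}
$(*)$ A vertex that is heavy and taken at the start of some step keeps its preimage from then on.
\end{quote}

By~\eqref{few}, applied at the start of step $r$, at most $4n^{0.41}$ different vertices have been selected in urgent steps. Each of them is selected at most once while available. By $(*)$, it is selected in at most $\Delta(T)$ urgent steps while open, because its preimage gains a neighbor in $S$ each time. So there have been $O(n^{0.46})$ urgent steps, lasting $O(n^{0.57})$ moves in total.

In a non-urgent step, $u$ is open and $d_B(u)<n^{0.6}$. Such a step takes a single move, unless fewer than $n^{0.6}$ vertices are available. Since every step reduces the number of available vertices, there are at most $n^{0.6}$ exceptions. Altogether, the number of moves in steps $1,\ldots,r$ is at most
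$$
n+O(n^{0.57})+n^{0.6}\cdot O(n^{0.11})=n+O(n^{0.71}).
$$
In particular, $e(B)\le 2n^{1.01}$ after step $r$.

Finally, let $z$ be active after step $r$. Let $p\le r$ be the last step at whose start $z$ was not heavy; it exists because no vertex is heavy at the start of step $1$. At the start of each of the steps $p+1,\ldots,r$, the vertex $z$ was heavy. It was also active, since otherwise $(*)$ shows that it would have remained closed. So all these steps were urgent, and steps $p,\ldots,r$ lasted $O(n^{0.11})+O(n^{0.57})$ moves. Therefore, after step $r$,
$$
d_B(z)\le n^{0.6}+b\cdot O(n^{0.57})=n^{0.6}+O(n^{0.58})\le 2n^{0.6}.
$$
Thus the position is good, and the lemma follows by induction on $r$.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec::remarks}

\begin{description}
\item[Larger bias and larger degrees.] We chose the exponents in Theorem~\ref{main} for convenience. Since Lemma~\ref{pattern} uses of order $b^{12}$ tuples, the argument in its present form is confined to biases that are small powers of $n$. In particular, it does not settle the problems posed in~\cite{FHK} on the largest bias and the largest maximum degree for which Maker wins. For $b=1$, it is shown in~\cite{AABCHM} that Maker wins whenever $\Delta(T)\le cn/\log n$, for a suitable constant $c>0$. We do not know whether she can win quickly in this whole range.

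\begin{problem}
Is there a constant $c>0$ such that Maker can win the $(1:1)$ game ${\mathcal T}_n$ within $n+o(n)$ moves for every $n$-vertex tree $T$ with $\Delta(T)\le cn/\log n$?
\end{problem}
\end{description}

\end{document}
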